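\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,width=160mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sl}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ff}{\mathcal F_{\mathrm f}}
\newcommand{\Fw}{\mathcal F_{\mathrm w}}
\newcommand{\lr}[1][]{\overset{#1}{\longleftrightarrow}}

\begin{document}

\title[The minimal spanning forest of a slab]{A short proof that the minimal spanning forest of a slab is connected}
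\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newman, Tassion and Wu proved that the minimal spanning forest of the slab $\Z^2\times\{0,\ldots,k\}$ is almost surely a single tree. We give a short, self-contained proof, valid on $\Z^2\times F$ for every finite connected graph $F$. It rests on one elementary gluing lemma, which applies to critical clusters and to invasion clusters alike, and whose proof opens the edges of a single column. We need neither open circuits, nor upper bounds on crossing probabilities, nor the absence of percolation at criticality.
\end{abstract}

\maketitle

\section{Introduction}

Give the edges of a finite connected graph independent uniform labels, and keep the spanning tree whose total label is least. On an infinite graph the analogous object is in general only a forest, and one would like to count its trees. On $\Z^2$ there is exactly one \cite{CCN,AM}. On $\Z^d$ with $d\ge11$ there are infinitely many, as was shown very recently \cite{BGP}. Newman, Tassion and Wu \cite{NTW} went beyond planar graphs by showing that there is exactly one tree in each slab $\Z^2\times\{0,\ldots,k\}$. The purpose of this paper is to give a short proof of their theorem.

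The forest is a union of invasion trees \cite{NS,Ale,LPS}, so the task is to make two invasions meet. An invasion swallows every critical cluster that it touches. In the plane it is therefore enough to have infinitely many critical circuits around the origin. In a slab, however, two paths may miss each other although their projections cross.

The standard remedy is the gluing lemma of Duminil-Copin, Sidoravicius and Tassion \cite{DST}, variants of which appear in \cite{BS,MR,ADPS}. One selects the lexicographically first open path and rewires the configuration in a small box, in such a way that the box can be located afterwards. In \cite{NTW}, versions of this surgery are developed for paths, for circuits and for invasion clusters. They are used to prove two Russo--Seymour--Welsh (RSW) theorems, one for positive and one for high probabilities, and then to produce open circuits and closed blocking surfaces. The single tree theorem is deduced from these.

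Our main idea is to select a time rather than a path. Explore a cluster, or run an invasion, until the columns visited meet \emph{all} the open paths to which we would like to connect. The exploration has not yet looked inside the last of these columns. Moreover, any path created by opening that column passes through it, and so has already been met. Opening the column therefore makes the desired connection without changing the selected time. This is Lemma~\ref{lem:glue}, and it is the only local modification in the paper.

The overall plan, which is to find critical crossings at large scales and to glue the invasions to them, is that of \cite{NTW}. The lower bound on crossing probabilities that we need is due independently to \cite{NTW} and to Basu and Sapozhnikov \cite{BS}. We reprove it, keeping two ideas found in both papers: an obstacle is reflected, in the tradition of \cite{Rus,SW}, and arches standing on a line are chained together. What is new is Lemma~\ref{lem:glue}, the short form that it gives to the RSW argument, and the way in which Section~\ref{sec:proof} dispenses with circuits and blocking surfaces. Beyond textbook probability and plane topology, we quote only Harris's inequality and the fact that $0<p_c<1$.

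Section~\ref{sec:back} contains the definitions, the statement of the theorem and an outline of its proof. In Section~\ref{sec:RSW} we prove the gluing lemma and the crossing estimate. In Section~\ref{sec:proof} we apply them to invasion clusters.

\section{Background and Main Result}\label{sec:back}

\subsection{Minimal Spanning Forests}

Fix a finite connected graph $F$, and let $\Sl=\Z^2\times F$ be the Cartesian product graph. Its edges carry independent labels $\omega(e)$, uniform on $[0,1]$. The labels are almost surely distinct; ties are broken by a fixed order.

The \emph{free} minimal spanning forest $\Ff$ consists of the edges that do not carry the largest label of any cycle. The \emph{wired} minimal spanning forest $\Fw$ consists of the edges that do not carry the largest label of any cycle or of any bi-infinite self-avoiding path; see \cite{LPS}. Both are viewed as spanning subgraphs of $\Sl$. Clearly $\Fw\subset\Ff$, and $\Ff$ contains no cycle. Hence, if $\Fw$ is connected, then the two forests are one and the same tree.

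\subsection{Invasion Percolation}

The \emph{invasion} from a vertex $x$ starts with the tree $\{x\}$. At each step it adds the edge of least label among those with exactly one endpoint in the current tree. Let $T_x$ be the infinite tree obtained, and $\cI_x$ its vertex set.

An edge is \emph{$p$-open} if $\omega(e)<p$. Let $p_c$ be the threshold for the existence of an infinite $p$-open cluster. Since $\Sl$ has bounded degree and contains $\Z^2$, we have $0<p_c<1$ \cite{Gri}. From now on \emph{open} means $p_c$-open, and a subgraph is open if all its edges are. The following facts are well known \cite{CCN,LPS}.

\begin{lemma}\label{lem:inv}
Almost surely, for every vertex $x$,
\begin{enumerate}[\bf 1.]
\item $T_x\subset\Fw$;
\item every open path that meets $\cI_x$ has all its vertices in $\cI_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge $e$ of $T_x$ has the least label among the edges leaving some finite set. A cycle or bi-infinite path through $e$ uses a second edge leaving that set, so $e\in\Fw$.

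Suppose that an open edge $e$ has exactly one endpoint in $\cI_x$, and choose a rational $p$ with $\omega(e)<p<p_c$. From some step on, $e$ is always available to the invasion, so all but finitely many edges of $T_x$ are $p$-open. This yields an infinite $p$-open cluster. Almost surely there is none, for any rational $p<p_c$.
\end{proof}

\subsection{Notation, conventions}

Let $\pi:\Sl\to\Z^2$ be the projection. We call $\pi(H)$ the \emph{shadow} of a subgraph or vertex set $H$. The \emph{column} over $z\in\Z^2$ is $\{z\}\times F$, and the edges inside it are the \emph{vertical edges over $z$}. They are all open with probability
\[
\kappa:=p_c^{\,|E(F)|}\in(0,1].
\]
When we speak of paths, edges or connections in $\Sl$, a subset of $\Z^2$ stands for its preimage under $\pi$. We write $C\lr[D]C'$ if an open path in $D$ joins $C$ to $C'$. If $\cP$ is a family of paths, $\PP[\cP]$ is the probability that at least one of them is open. A \emph{crossing} of a non-square rectangle is a path inside it joining its two short sides. Finally, $B_r=[-r,r]^2$ and $\partial B_r=B_r\setminus B_{r-1}$.

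\subsection{Single Tree Result}

\begin{theorem}[Newman, Tassion and Wu]\label{thm:main}
For every finite connected graph $F$, the free and wired minimal spanning forests of $\Z^2\times F$ almost surely coincide and consist of a single tree.
\end{theorem}

\begin{remark}
Taking $F=\{0,\ldots,k\}$ gives \cite[Theorem~2.4]{NTW}, and taking $F=\{0,\ldots,k\}^{d-2}$ gives the slabs of $\Z^d$. We do not reprove the upper bounds on crossing and one-arm probabilities that are also obtained in \cite{NTW}, and we do not discuss the finite-range variant mentioned there in a remark.
\end{remark}

By Lemma~\ref{lem:inv}, it suffices to show that $\cI_x\cap\cI_y\neq\emptyset$ almost surely, for any two vertices $x$ and $y$. There are two steps.

1. Long rectangles have open crossings with probability bounded away from zero (Theorem~\ref{thm:RSW}).

2. Whatever the labels near the origin, the following has probability bounded away from zero. The invasion from $x$ is glued to a long crossing, this crossing is glued to further ones farther out, and the invasion from $y$ is glued to the result (Lemma~\ref{lem:meet}). L\'evy's zero--one law then finishes the proof.

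\section{Gluing and RSW Theory on Slabs}\label{sec:RSW}

In this section we prove the gluing lemma and the following estimate.

\begin{theorem}\label{thm:RSW}
There is $h>0$, depending only on $F$, such that for every $n=6m$ with $m\ge1$ odd, the rectangle $[0,8n]\times[0,n]$ has an open crossing with probability at least $h$.
\end{theorem}

\subsection{Positive correlation and plane topology}

Harris's inequality \cite{Har,Gri} states that $\PP[E\cap E']\ge\PP[E]\,\PP[E']$ if the events $E$ and $E'$ are increasing in the set of open edges. It holds for any product measure, and hence also after some labels have been fixed. We use two familiar facts about paths in $\Z^2$.
\begin{enumerate}[(T1)]
\item Two paths in a rectangle whose endpoints alternate around its boundary have a common vertex. In particular, a left--right path meets a top--bottom path.
\item Let $r<s$. A path in $B_s$ from $B_r$ to $\partial B_s$ contains a subpath that stays in $[-s,s]\times[r,s]$ and joins its two long sides, or does the same in one of the three rotations of this rectangle about the origin.
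\end{enumerate}

\subsection{Gluing Lemmas}

\begin{definition}
A \emph{search} is a procedure that lists distinct vertices $v_1,v_2,\ldots$ of $\Sl$ and almost surely stops. The vertex $v_1$ is fixed. Once $v_1,\ldots,v_i$ are listed, the decision to stop and the choice of $v_{i+1}$ depend only on the labels of the edges incident to $v_1,\ldots,v_i$. The set of listed vertices is the \emph{range} of the search.
\end{definition}

We use two kinds of search. The first is an invasion, stopped when it reaches the boundary of a box containing its starting point. The second lists a finite set $C\subset D$ and then, one at a time, the vertices of $D$ joined to a listed vertex by an open edge. Its range is the \emph{cluster of $C$ in $D$}, provided that this is almost surely finite.

Let $K$ be the range of a search, let $W\subset\Z^2$, and let $\cH$ be any family of finite subgraphs of $\Sl$. We say that
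\begin{itemize}
\item \emph{$K$ blocks $\cH$ in $W$} if some member of $\cH$ is open, and $\pi(H)\cap\pi(K)\cap W\ne\emptyset$ for every open $H\in\cH$;
\item \emph{$K$ is glued to $\cH$ in $W$} if some column over $W$ has all its vertical edges open, and contains both a vertex of $K$ and a vertex of an open member of $\cH$.
\end{itemize}
Since $F$ is connected, in the second case an open path in $W$ joins $K$ to an open member of $\cH$.

\begin{lemma}[Gluing lemma]\label{lem:glue}
We have
\[
\PP[K\text{ is glued to }\cH\text{ in }W]\ \ge\ \kappa\,\PP[K\text{ blocks }\cH\text{ in }W].
\]
This remains true if the labels of some edges, none of them a vertical edge over $W$, are fixed in advance.
\end{lemma}

\begin{proof}
Let $z_1,z_2,\ldots$ be the points of $\pi(K)\cap W$, in the order in which the search first visits their columns. For $t\ge1$ and a sequence $w=(w_1,\ldots,w_t)$ of distinct points of $W$, let $E_w$ be the event that
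\begin{enumerate}[(i)]
\item $z_i=w_i$ for $1\le i\le t$;
\item no member of $\cH$ whose shadow avoids $\{w_1,\ldots,w_t\}$ is open;
\item some member of $\cH$ whose shadow avoids $\{w_1,\ldots,w_{t-1}\}$ is open.
\end{enumerate}
On $E_w$, the index $t$ is the least one for which $\{z_1,\ldots,z_t\}$ meets the shadow of every open member of $\cH$. So the events $E_w$ are disjoint. Since $K$ is finite, their union is the event that $K$ blocks $\cH$ in $W$.

Let $O_w$ be the event that all the vertical edges over $w_t$ are open, and condition on the labels of all other edges. This decides (i), because the search does not look at a vertical edge over $w_t$ before it has listed a vertex of that column. It also decides (ii), because the subgraphs concerned contain no such edge. Condition (iii) is increasing. Thus, if $E_w$ holds for some values of the remaining labels, it holds whenever $O_w$ does. It follows that
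\[
\PP[E_w\cap O_w]\ge\kappa\,\PP[E_w].
\]
On $E_w\cap O_w$, the column over $w_t$ meets $K$ by (i), and it meets an open member of $\cH$ by (ii) and (iii). So $K$ is glued to $\cH$ in $W$, and we conclude by summing over $w$. The argument used only the randomness of the vertical edges over $W$, which gives the last assertion.
\end{proof}

The next statement is the form needed for RSW theory. Its case $q=0$ corresponds to the gluing inequalities for crossing paths in \cite{NTW,BS}.

\begin{corollary}\label{cor:glue}
Let $D=\Z\times[0,n]$, and let $C,C'\subset D$ be finite. Let $\cP$ and $\cQ$ be families of paths in $D$ that start in $C$ and in $C'$, respectively. For $\gamma\in\cP$, let $\cQ_\gamma$ consist of the paths of $\cQ$ whose shadow is disjoint from $\pi(\gamma)$, and set $q=\sup_{\gamma\in\cP}\PP[\cQ_\gamma]$. Then
\begin{equation}\label{eq:gen}
\PP[C\lr[D]C']\ge\kappa\,\PP[\cP]\,\bigl(\PP[\cQ]-q\bigr).
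\end{equation}
In particular, if the shadow of every path of $\cP$ meets that of every path of $\cQ$, then
\begin{equation}\label{eq:cross}
\PP[C\lr[D]C']\ge\kappa\,\PP[\cP]\,\PP[\cQ].
\end{equation}
\end{corollary}

\begin{proof}
Let $K$ be the cluster of $C$ in $D$. It is almost surely finite, since $D$ is a strip and $p_c<1$. Condition on $K$ and on the states of the edges of $D$ incident to it. This decides whether some $\gamma\in\cP$ is open, and leaves the other edges independent, with their original law. If some $\gamma\in\cP$ is open, then it lies in $K$. In that case a path of $\cQ$ whose shadow avoids $\pi(K)$ belongs to $\cQ_\gamma$ and uses no revealed edge, so the conditional probability that such a path is open is at most $q$.

By Harris's inequality, $\cP$ and $\cQ$ both have an open member with probability at least $\PP[\cP]\,\PP[\cQ]$. Hence $K$ blocks $\cQ$ in $D$ with probability at least $\PP[\cP]\,\PP[\cQ]-\PP[\cP]\,q$. Now apply Lemma~\ref{lem:glue}.
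\end{proof}

\subsection{Renormalization input}

Criticality enters the crossing estimate only through the following classical bound (see \cite{Kes}).

\begin{lemma}\label{lem:easy}
For every $n\ge1$, we have $\PP[B_n\lr\partial B_{2n}]\ge4^{-81}$.
\end{lemma}

\begin{proof}
Let $u(p)$ be the probability that a $p$-open path joins $B_n$ to $\partial B_{2n}$. Call a site $z$ of the lattice $n\Z^2$ \emph{active} if the translate of this event by $z$ occurs; this depends only on the edges in $z+B_{2n}$. As $v$ ranges over an infinite $p$-open cluster, the sites $n\lfloor\pi(v)/n\rfloor$ are active and form an infinite connected subset of $n\Z^2$.

Among any $81j$ sites of $n\Z^2$ one can greedily choose $j$ whose boxes $z+B_{2n}$ are disjoint. So a given site starts a self-avoiding path of $81j$ active sites with probability at most $(4^{81}u(p))^j$. For $p>p_c$ this forces $u(p)\ge4^{-81}$. Since $u$ is a polynomial, the bound persists at $p_c$.
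\end{proof}

\subsection{Proof of Theorem~\ref{thm:RSW}}

We work in the strip $D=\Z\times[0,n]$, with top side $T=\Z\times\{n\}$ and axis $L=\{0\}\times[0,n]$. Its bottom side is partitioned into the segments
\[
J_i=\{(s,0):|s-im|<m/2\},\qquad i\in\Z .
\]
Set
\[
a=\PP[J_0\lr[D]T],\qquad \ell=\PP[J_3\lr[D]L],\qquad b=\PP[J_0\lr[D]J_2].
\]
The segments $J_{-12},\ldots,J_{12}$ cover $[-2n,2n]\times\{0\}$. Therefore (T2), symmetry and Lemma~\ref{lem:easy} give
\begin{equation}\label{eq:a}
a\ge 4^{-81}/100 .
\end{equation}
We bound $\ell$, then $b$, and then the crossing probability.

\medskip
\noindent\textbf{Step 1: $\ell\ge\kappa a^2/4$.}
The square $Q=[0,n]^2$ has $L$ as its left side and $J_3$ centered on its bottom side. Let $\sigma=\PP[J_3\lr[Q]T]$. A path from $J_3$ to $T$ either stays in $Q$ or reaches its left or right side, so $a\le\sigma+2\ell$. By rotation, an open path joins the left and right sides of $Q$ inside $Q$ with probability at least $\sigma$. Hence (T1) and \eqref{eq:cross} give $\ell\ge\kappa\sigma^2$. Since $\ell\ge a/4$ or $\sigma\ge a/2$, the bound follows.

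\medskip
\noindent\textbf{Step 2: $b\ge\kappa^2a^3/8$.}
Let $\cP$ be the family of paths in $D$ from $J_3$ to $L$, and $\cQ$ the family of paths in $D$ from $J_1$ to $T$. With the notation of Corollary~\ref{cor:glue},
\begin{equation}\label{eq:b1}
b=\PP[J_3\lr[D]J_1]\ge\kappa\,\ell\,(a-q).
\end{equation}

Fix $\gamma\in\cP$. Let $\gamma'$ and $\cQ'_\gamma$ be the mirror images of $\gamma$ and $\cQ_\gamma$ in the axis $L$. We claim that the shadows of any $\alpha\in\cQ_\gamma$ and $\alpha'\in\cQ'_\gamma$ intersect. To check this, identify the four paths with their shadows. The set $\gamma\cup\gamma'$ is connected and joins $J_{-3}$ to $J_3$, while $\alpha'$ goes from $J_{-1}$ to $T$. By (T1) they meet, and since $\alpha'$ avoids $\gamma'$, it meets $\gamma$. Thus $\alpha'\cup\gamma$ is connected and joins $J_{-1}$ to $J_3$. By (T1) again it meets $\alpha$, which goes from $J_1$ to $T$. Since $\alpha$ avoids $\gamma$, it meets $\alpha'$, as claimed.

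Now \eqref{eq:cross} gives $b=\PP[J_1\lr[D]J_{-1}]\ge\kappa\,\PP[\cQ_\gamma]^2$. Taking the supremum over $\gamma$, we get
\begin{equation}\label{eq:b2}
b\ge\kappa q^2 .
\end{equation}
If $q\ge a/2$, use \eqref{eq:b2}. Otherwise use \eqref{eq:b1} and Step 1.

\medskip
\noindent\textbf{Step 3: long crossings.}
Let $b_i=\PP[J_0\lr[D]J_i]$. For $i\ge2$, a path from $J_0$ to $J_i$ and a path from $J_{i+1}$ to $J_{i-1}$ have alternating endpoints. So (T1) and \eqref{eq:cross} give $b_{i+1}\ge\kappa\,b\,b_i$, whence $b_{49}\ge(\kappa b)^{48}$. A path in $D$ from $J_0$ to $J_{49}$ contains a crossing of a fixed translate of $[0,48m]\times[0,n]$, and $48m=8n$. Together with Step 2 and \eqref{eq:a}, this proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix two vertices $x$ and $y$. Let $\cG_r$ be the $\sigma$-field generated by the labels of the edges with both endpoints in $B_r$.

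\begin{lemma}[Two invasions meet]\label{lem:meet}
There is $c>0$, depending only on $F$, such that for every $n=6m$ with $m$ odd and $x,y\in B_{n-1}$,
\[
\PP[\cI_x\cap\cI_y\ne\emptyset\mid\cG_{n-1}]\ge c\qquad\text{a.s.}
\]
\end{lemma}

The theorem follows at once. By L\'evy's zero--one law, the left-hand side converges almost surely to the indicator of $\{\cI_x\cap\cI_y\ne\emptyset\}$ as $n\to\infty$, so this event has probability one. As there are countably many pairs $x,y$, Item 1 of Lemma~\ref{lem:inv} shows that $\Fw$ is almost surely connected. It is then a tree, equal to $\Ff$.

\subsection{Proof of Lemma~\ref{lem:meet}}

The rectangles
\[
[-4n,4n]\times[n,2n]\qquad\text{and}\qquad[-4n,4n]\times[3n,4n],
\]
together with their rotations about the origin, give four \emph{inner} and four \emph{outer} rectangles, respectively. The inner ones are disjoint from $B_{n-1}$, and the outer ones from $B_{2n}$. Each of the eight has an open crossing with probability at least $h$, by Theorem~\ref{thm:RSW}. Their crossings join opposite sides of $B_{4n}$, so by (T1) the crossings of two perpendicular rectangles have intersecting shadows.

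Let $X$ be the vertex set of the invasion from $x$, stopped on reaching $\partial B_{2n}$. Let $Y$ be that of the invasion from $y$, stopped on reaching $\partial B_{4n}$. Both are ranges of searches, and $X$ is $\cG_{2n}$-measurable. By (T2) and (T1):
\begin{enumerate}[(a)]
\item for some inner rectangle $R$, the set $\pi(X)$ meets the shadow of every crossing of $R$;
\item for some outer rectangle $R$, the set $\pi(Y)$ meets the shadow of every crossing of $R$.
\end{enumerate}
For each of the eight rectangles $R$, let $\cE_R$ be the event that an open path in $B_{4n}$ joins $X$ to an open crossing of $R$. Set
\[
\xi=\max_{R\text{ inner}}\PP[\cE_R\mid\cG_{2n}].
\]

\medskip
\noindent\textbf{Step 1: gluing $X$ to an inner crossing.}
Condition on $\cG_{n-1}$. By Harris's inequality, all four inner rectangles have open crossings with probability at least $h^4$. On this event, (a) shows that for some inner $R$, the set $X$ blocks the family of crossings of $R$ in $W=R$. Applying Lemma~\ref{lem:glue} to each inner rectangle, we obtain $\sum_{R\text{ inner}}\PP[\cE_R\mid\cG_{n-1}]\ge\kappa h^4$. Hence
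\begin{equation}\label{eq:xi}
\EE[\xi\mid\cG_{n-1}]\ge\kappa h^4/4 .
\end{equation}

\medskip
\noindent\textbf{Step 2: reaching all the outer rectangles.}
In this step and the next we condition on $\cG_{2n}$, and write $\PP'$ for the conditional law. The set $X$ is now fixed, and the events $\cE_R$ are increasing in the remaining edges. Let $K$ be the cluster of $X$ in $B_{4n}$.

Let $R'$ be an outer rectangle, and let $R$ be an inner or outer rectangle perpendicular to it. By Harris's inequality, with $\PP'$-probability at least $h\,\PP'[\cE_R]$, the event $\cE_R$ occurs and $R'$ has an open crossing. In that case $K$ contains a crossing of $R$, so it blocks the family of crossings of $R'$ in $W=R'$. Lemma~\ref{lem:glue} gives
\[
\PP'[\cE_{R'}]\ge\kappa h\,\PP'[\cE_R].
\]
Starting from the inner rectangle that attains $\xi$, we reach any outer rectangle in at most two such moves. So $\PP'[\cE_{R}]\ge(\kappa h)^2\xi$ for every outer $R$, and by Harris's inequality
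\begin{equation}\label{eq:all}
\PP'\Bigl[\,\bigcap_{R\text{ outer}}\cE_R\Bigr]\ge(\kappa h)^8\xi^4 .
\end{equation}

\medskip
\noindent\textbf{Step 3: gluing $Y$.}
For an outer rectangle $R$, let $\cH_R$ be the family of connected subgraphs of $B_{4n}$ that contain a vertex of $X$ and a crossing of $R$. Thus $\cE_R$ says that some member of $\cH_R$ is open. On the event in \eqref{eq:all}, (b) shows that $Y$ blocks $\cH_R$ in $R$ for some outer $R$. If $Y$ is glued to $\cH_R$ in $R$, then an open path joins $Y\subset\cI_y$ to $X\subset\cI_x$, and so $\cI_x\cap\cI_y\neq\emptyset$ by Item 2 of Lemma~\ref{lem:inv}. Applying Lemma~\ref{lem:glue} to each outer rectangle, we obtain
\[
4\,\PP[\cI_x\cap\cI_y\ne\emptyset\mid\cG_{2n}]\ge\kappa\,(\kappa h)^8\,\xi^4 .
\]
Take the conditional expectation given $\cG_{n-1}$. By Jensen's inequality and \eqref{eq:xi}, the lemma holds with
\[
c=\frac\kappa4\,(\kappa h)^8\Bigl(\frac{\kappa h^4}{4}\Bigr)^4 . \qed
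\]

\end{document}
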